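\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{url}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\capa}{cap}

\title{Reproducibility Beyond Search-RL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized algorithm with little memory usually cannot print the same long output twice. Grossman and Liu showed that for problems in search-RL this can be repaired by storing $O(\log n)$ \emph{influential} random bits. For a problem solved in time $T$ and space $S$, their method takes time $2^{O(S)}$. So does the method obtained from the recently announced equality $\mathrm{L}=\mathrm{BPL}$. Both require a deterministic verifier.

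We remove the exponential running time. Every search problem with a randomized solver and a one-way verifier running in time $T$ and space $S$ has reproducible solutions in time $\poly(T)$, using $O(S+\log T\log\log T)$ space and influential bits. In particular, suppose that a $k$-step random walk finds a path in an $n$-vertex graph of outdegree two. Then a path can be found in time $\poly(k,\log n)$ with $(1+\varepsilon)\log n+O(\log k\log\log k)$ influential bits. We prove that the leading term $\log n$ is optimal.

We also extend the Grossman--Liu theorem, with its original bounds of $O(\log n)$ space and influential bits, to randomized verifiers of error $1/n$. Combined with the announced derandomization of log-space, this solves all such problems in deterministic log-space.
\end{abstract}

\section{Introduction}

\subsection{Reproducible Outputs}

Suppose that a random walk of length $k$ from a vertex $s$ is likely to reach a vertex $t$. We can print a path from $s$ to $t$ while remembering only the current vertex. If we are later asked for the same path again, we have forgotten it. Grossman and Liu \cite{GL} gave an algorithm whose output is determined, with high probability, by its first $O(\log nk)$ random bits, where $n$ is the number of vertices. By storing these \emph{influential} bits, we can print the path as often as we like. Their main theorem is the resulting statement that every problem in search-RL has a log-space algorithm with $O(\log n)$ influential bits.

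Their algorithm compares estimates of hitting probabilities with one random threshold. The threshold must be far from the hitting probability of every vertex, so the estimates need precision $1/\poly(nk)$. Hence the algorithm takes time $\poly(n,k)$, although the walk itself takes only $k$ steps. For the configuration graph of a machine with time $T$ and space $S$, this is time $2^{O(S)}$. For example, a polynomial-time algorithm using space $\log^2 n$ becomes a quasipolynomial-time algorithm. Can we have reproducibility while keeping both the time and the space small?

A second restriction concerns how solutions are checked. In search-RL, a deterministic log-space verifier reads the solution once. Such a verifier cannot even test two long strings for equality, which is easy with random fingerprints. Can we have reproducibility when the verifier is randomized?

A recent preprint of OpenAI \cite{OAI} proves $\mathrm{L}=\mathrm{BPL}$ and constructs accepting runs deterministically. This gives search-RL $=$ search-L, but it answers neither question. At space $S$ the simulation again takes time $2^{O(S)}$. Also, an accepting run of a solver together with a randomized verifier may be a run on which the verifier errs.

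\subsection{Our Contribution}

We give a positive answer to each question. The definitions are in Section \ref{sec:prelim}.

\paragraph{Reproducibility in polynomial time:} Write search-RTISP$(T,S)$ for the analogue of search-RL with time $T$ and space $S$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every problem in search-RTISP$(T,S)$ has a randomized algorithm that runs in time $O(T^c)$, uses space $O(S+\log T\log\log T)$, and has $O(S+\log T\log\log T)$ influential bits. This remains true if the verifier is randomized and has error at most $T^{-c}$.
\end{theorem}

The bound is $O(S)$ for all $T\le 2^{O(S/\log S)}$. To our knowledge, space $O(S)$ with time $\poly(T)$ was previously known only at the two extremes $T=\poly(S)$ \cite{NZ} and $T=2^{\Omega(S)}$ \cite{GL,OAI}. For example, for every $d>1$, problems solved in polynomial time and space $O(\log^d n)$ have reproducible solutions within the same bounds. The best space bound that pseudorandom generators give for them is $O(\log^{d+1}n/\log\log n)$.

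\paragraph{The optimal number of influential bits:} For path finding we determine the leading constant. Here the graph has outdegree two, as a configuration graph does, and it is accessed by querying the outneighbors of a vertex. Paths may repeat vertices.

\begin{theorem}\label{thm:graph}
Fix $\varepsilon>0$. Suppose that a random walk of length $k\ge4$ from $s$, in a graph with $n$ vertices, visits $t$ with probability at least $1/k$. Then a path from $s$ to $t$ can be found in time $\poly(k,\log n)$ and space $O(\log n+\log k\log\log k)$, with
\[
(1+\varepsilon)\log n+O(\log k\log\log k)
\]
influential bits. The polynomial and the implied constants depend only on $\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n$ be a power of two and let $k\ge 10\log^2 n$. An algorithm for this problem that makes $Q\ge1$ queries needs at least $\log n-2\log Q-\log\log n-O(1)$ influential bits. This holds even if the walk succeeds with probability $1-n^{-10}$, and even if the stored bits may be an arbitrary function of the graph.
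\end{theorem}

Thus, for $10\log^2n\le k\le n^{o(1/\log\log n)}$ and time $\poly(k)$, the two bounds agree up to a factor arbitrarily close to $1$. In this range the influential bits cannot be eliminated.

\paragraph{Randomized verifiers in log-space:} At $S=O(\log n)$, Theorem \ref{thm:main} loses a factor of $\log\log n$. A different argument handles randomized verifiers with no loss. The main theorem of \cite{GL} is the case of error zero.

\begin{theorem}\label{thm:rv}
Suppose that a search problem satisfies the definition of search-RL, except that its verifier is randomized and has error at most $1/n$. Then it has a randomized log-space algorithm with $O(\log n)$ influential bits.
\end{theorem}

\begin{corollary}[using \cite{OAI}]\label{cor:det}
Every such problem is solved by a deterministic log-space transducer.
\end{corollary}

Only this corollary depends on the preprint \cite{OAI}. We do not know how to remove the term $\log T\log\log T$ from Theorem \ref{thm:main}, or how to allow constant error in Theorem \ref{thm:rv}.

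\subsection{Related Work}

\paragraph{Pseudo-determinism:} Gat and Goldwasser \cite{GG} introduced pseudo-deterministic algorithms, which are those with no influential bits. Goldreich \cite{Gol19} studied algorithms with a short list of likely outputs. Query lower bounds for pseudo-deterministically finding an element of a dense set appear in \cite{GGR,GIPS}. Theorem \ref{thm:lower} is a bound for the same task when some bits may be stored.

\paragraph{Random thresholds:} Our outer algorithm is the greedy threshold algorithm of \cite{GL}, a form of the method of conditional expectations. Goldreich \cite{Gol11} used this method for polynomial-time search problems with randomized verifiers. Random rounding was used by Saks and Zhou \cite{SZ}, and later in reproducible learning \cite{ILPS}. Hoza and Klivans \cite{HK} treat adaptively chosen estimates, spending a number of random bits that grows linearly with the number of estimates. We avoid this cost when the estimates are chosen with bounded memory. Adversaries of bounded memory have also been studied in robust streaming \cite{BOS}.

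\paragraph{Space-bounded derandomization:} One can make an output reproducible by storing the seed of a pseudorandom generator. Nisan's generator \cite{Nis} has seed length $O(S\log T)$. The generator of Nisan and Zuckerman \cite{NZ} has seed length $O(S)$ when $T=\poly(S)$. Armoni's generator \cite{Arm,KNW} interpolates between them, with seed length $O(S\log T/\max\{1,\log(S/\log T)\})$. We do not construct a better generator, since our algorithm still uses fresh randomness for its estimates.

The principle that a small state cannot know much about a long seed comes from this line of work. Turning correct predictions into a short description is also the standard step in pebbling arguments such as \cite{DNW}. In Section \ref{sec:rv} we use the fact that distinguishing many possibilities with error $\zeta$ costs $\Omega(\log(1/\zeta))$ bits of information, as in Jayram and Woodruff \cite{JW}.

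\section{Preliminaries}\label{sec:prelim}

Logarithms have base two. A randomized machine reads each random bit once, and its time bound holds for all random bits. We assume that $T\ge n$, that $\log T\le S\le T$, and that $T$ and $S$ are computable in time $O(T)$ and space $O(S)$.

A \emph{search problem} is a relation $R$. We write $R(x)=\{y:(x,y)\in R\}$, and call $x$ \emph{valid} if $R(x)$ is nonempty.

\begin{definition}[search-RTISP]
A search problem $R$ is in search-RTISP$(T,S)$ if there are two machines as follows, each running in time $O(T)$ and space $O(S)$.
\begin{itemize}
\item The \emph{solver} is a randomized transducer. On valid $x$ it outputs an element of $R(x)$ with probability at least $1/T$.
\item The \emph{verifier} is deterministic. It decides whether $(x,y)\in R$, given two-way access to $x$ and one-way access to a string $y$ of length $O(T)$.
\end{itemize}
A \emph{randomized verifier of error $\zeta$} instead answers correctly with probability at least $1-\zeta$ on every such pair $(x,y)$. The class search-RL is the case $T=\poly(n)$ and $S=O(\log n)$.
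\end{definition}

\begin{definition}[Influential bits \cite{GL}]
Let $B(x,\alpha)$ be a randomized algorithm. A string $\alpha$ is \emph{good} for $x$ if there is some $y\in R(x)$ with $\Pr[B(x,\alpha)=y]\ge2/3$. The algorithm that samples $\alpha\in\{0,1\}^a$ uniformly and then runs $B$ has \emph{$a$ influential bits} if, for every valid $x$, at least half of the strings $\alpha$ are good.
\end{definition}

Storing a good string makes the output reproducible. In our algorithms at least $9/10$ of the strings are good. As in \cite[Lemma 3.4]{GL}, both probabilities can be amplified in polynomial time. One takes a majority for each output symbol, and tests a candidate $\alpha$ by repeated runs and by the verifier.

The next definition covers both machines and graphs.

\begin{definition}[Process]
A \emph{process} of length $T$ and width $W$ has state sets $\Omega_1,\dots,\Omega_{T+1}$ of size at most $W$, where $\Omega_1=\{v_1\}$ and $\Omega_{T+1}=\{0,1\}$. Step $i$ maps a state in $\Omega_i$ and a bit $z_i$ to a state in $\Omega_{i+1}$, possibly using its own fresh coins. The process \emph{computes} $F:\{0,1\}^T\to\{0,1\}$ \emph{with error $\zeta$} if, for every $z$, the final state is $F(z)$ with probability at least $1-\zeta$. We call $F$ \emph{dense} if $\Pr_z[F(z)=1]\ge1/T$.
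\end{definition}

By adding idle steps, we always take $T$ to be a power of two with $T\ge16$.

\begin{lemma}\label{lem:reduce}
Consider a problem in search-RTISP$(T,S)$, possibly with a verifier of error $\zeta$. Every valid input $x$ gives a process of length $O(T)$ and width $2^{O(S)}$ that computes a dense function $F$ with error $\zeta$. Its steps take time $\poly(T)$ and space $O(S)$. Within the same bounds, one pass over any $z\in F^{-1}(1)$ produces an element of $R(x)$ deterministically.
\end{lemma}

\begin{proof}
Let $F(z)=1$ if the solver, with coins $z$, outputs an element of $R(x)$. A state is a configuration of the solver together with a configuration of the verifier. In step $i$ the solver makes one move with coin $z_i$. If it writes a symbol, we run the verifier until it has read that symbol or halted. The last step also runs the verifier to completion.
\end{proof}

So our task is to print a string in $F^{-1}(1)$ reproducibly. We use two measures of how much better the next bit $1$ is than the next bit $0$. One depends only on $F$, and the other can be estimated.

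\begin{definition}
For a prefix $u$, let $p^*(u)$ be the probability that a uniform extension of $u$ lies in $F^{-1}(1)$. For a state $v$ and a bit $e$, let $p(v,e)$ be the probability of ending in state $1$ when we start at $v$, read $e$, and then read uniform bits. Put
\[
q^*(u)=T^2\bigl(p^*(u1)-p^*(u0)\bigr),\qquad q(v)=T^2\bigl(p(v,1)-p(v,0)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:close}
Let $v$ be the random state reached after a fixed prefix $u$ of length less than $T$. Then $\E|q(v)-q^*(u)|\le2T^2\zeta$.
\end{lemma}

\begin{proof}
Let $w$ be a uniform suffix. The quantity $|p(v,e)-p^*(ue)|$ is at most the probability, given $v$, that the final state on input $uew$ differs from $F(uew)$. The average of this probability over $v$ is at most $\zeta$.
\end{proof}

\section{A Polynomial-Time Algorithm with Reproducible Outputs}\label{sec:alg}

\subsection{Algorithms with safe thresholds}

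Fix a process that computes a dense $F$ with error $\zeta$. Given thresholds $\theta_1,\dots,\theta_T\in[0,1]$, define the \emph{canonical string} $z^*$ by
\[
z_i^*=1\quad\Longleftrightarrow\quad q^*(z^*_{<i})>\theta_i .
\]
We call the thresholds \emph{$\eta$-safe} if $|q^*(z^*_{<i})-\theta_i|\ge\eta$ for all $i$. Algorithm \ref{alg:greedy} tries to print $z^*$.

\begin{algorithm}
\caption{Greedy search with thresholds $\theta_1,\dots,\theta_T$ and precision $\eta$}\label{alg:greedy}
\begin{algorithmic}[1]
\State Set $v\leftarrow v_1$.
\For{$i=1,\dots,T$}
  \State Compute an estimate $\hat q$ such that $|\hat q-q(v)|<\eta/2$ with probability at least $1-\frac1{100T}$.
  \State Set $z_i\leftarrow1$ if $\hat q>\theta_i$, and $z_i\leftarrow0$ otherwise. Print $z_i$.
  \State Update $v$ by performing step $i$ on the bit $z_i$.
\EndFor
\end{algorithmic}
\end{algorithm}

By Hoeffding's inequality, line 3 needs $O(T^4\eta^{-2}\log T)$ simulations of the process from $v$. It stores two states and $O(\log(T/\eta))$ further bits.

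\begin{lemma}\label{lem:safe}
For all thresholds, $F(z^*)=1$. If the thresholds are $\eta$-safe and $\zeta\le\eta/(400T^3)$, then Algorithm \ref{alg:greedy} prints $z^*$ with probability at least $0.98$.
\end{lemma}

\begin{proof}
We have $p^*(u1)=p^*(u)+q^*(u)/(2T^2)$ and $p^*(u0)=p^*(u)-q^*(u)/(2T^2)$. Since $\theta_i\in[0,1]$, each bit of $z^*$ lowers $p^*$ by at most $1/(2T^2)$. Therefore $F(z^*)=p^*(z^*)\ge1/T-1/(2T)>0$.

Let $\bar v_i$ be the state reached on the fixed prefix $z^*_{<i}$, using the coins of line 5. Suppose that the algorithm first departs from $z^*$ at step $i$. Then either its estimate failed, or $|q(\bar v_i)-q^*(z^*_{<i})|\ge\eta/2$. By Lemma \ref{lem:close} and Markov's inequality, the latter event has probability at most $4T^2\zeta/\eta\le1/(100T)$. A union bound over $i$ finishes the proof.
\end{proof}

It remains to generate safe thresholds from a short seed, which will serve as the influential bits. To keep the time polynomial, $\eta$ must not depend on the width. We isolate this task as follows.

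\begin{definition}[Comparison program]
A \emph{comparison program} has layers $V_1,\dots,V_T$ of at most $W$ nodes each, and a start node $v_1\in V_1$. Every node $v$ has a real label $q(v)$. Every node outside the last layer has a $0$-edge and a $1$-edge to the next layer. Given thresholds, the \emph{run} is the path $v_1,\dots,v_T$ that leaves $v_i$ by its $1$-edge exactly when $q(v_i)>\theta_i$.
\end{definition}

\begin{lemma}[Threshold lemma]\label{lem:threshold}
Fix $\varepsilon>0$. For all $T$ and $W$ there are a number $\eta\ge T^{-O_\varepsilon(1)}$ and a generator of thresholds $\theta_1,\dots,\theta_T\in[0,1]$ with seed length
\[
(1+\varepsilon)\log W+O_\varepsilon(\log T\log\log T)
\]
such that the following holds. For every comparison program, with probability at least $0.95$ its run satisfies $|q(v_i)-\theta_i|\ge2\eta$ for all $i$. Each $\theta_i$ is computable in time $\poly(T,\log W)$ and in space linear in the seed length.
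\end{lemma}

\subsection{High Level Proof Idea for Lemma \ref{lem:threshold}}

A single threshold with $O(\log T)$ digits will not do. A wide program can find it by binary search, and then use it as a label.

We use thresholds with $O(\log T)$ digits of constant size. The $j$th digits of all the thresholds are generated from a short seed $X_j$ of $\sigma$ bits. The program has room for any one of these seeds, but not for all of them. The useful feature of a comparison is that its outcome depends on digit $j$ only if the label agrees with the threshold on all earlier digits.

Consider the steps at which the first $j-1$ digits agree. The program may fail to predict digit $j$ on most of them. Then the number of such steps drops by a constant factor $K$, and this can happen for only about $\log T/\log K$ values of $j$. Alternatively, the program may predict digit $j$ often. Then its state holds nearly $\sigma$ bits of information about $X_j$, and this can happen for only about $(\log W)/\sigma$ values of $j$. If there are more digits than these two numbers together, almost no step should agree on all of them.

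The difficulty is that the program can learn and forget different seeds at different times. We handle this by giving each node $v$ a weight $\mu_j(v)$. One may think of $\log(1/\mu_j(v))$ as the length of a description of $v$ given the first $j$ seeds. A single potential then decreases in both cases.

\subsection{Construction and Analysis}

Write $T=2^\ell$. The construction has two integer parameters, a constant $\kappa\ge2$ and a number $r\ge\log(\ell+3)$. We choose them at the end. Set
\begin{gather*}
K=2^\kappa,\qquad D=Kr,\qquad \sigma=5(\kappa+1)D,\qquad b=10(\kappa+1)K,\\
\gamma=\frac1{5D},\qquad m=\ell+3,\qquad J=\left\lceil\frac{\ell+\gamma\log(TW)}{\kappa-1}\right\rceil .
\end{gather*}
Note that $rb=2\sigma$ and $m\le2^D$. We may assume that $W$ is a power of two.

We use the following result of \cite{AGHP}. One can generate $N$ bits from a seed of length $h=O(\log(N/\beta))$ so that every pattern on any $g$ positions has probability at most $2^{-g}+\beta$. Each bit is computable in time $\poly(h)$ and space $O(h)$.

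Our seed consists of three independent parts.
\begin{enumerate}
\item A function $G:\{0,1\}^\sigma\times[T]\to\{0,1\}^b$, whose table of $bT2^\sigma$ bits is generated as above with $\beta=2^{-rbm}$. This takes $O_\kappa(r\ell)$ bits.
\item Uniform strings $X_1,\dots,X_J\in\{0,1\}^\sigma$.
\item A $10D$-wise independent function $H:[T]\to\{0,1\}^{\ell+7}$, given by a random polynomial of degree less than $10D$ over $\mathbb F_{2^{\ell+7}}$. This takes $O_\kappa(r\ell)$ bits.
\end{enumerate}
At step $i$, the \emph{digit} of level $j\le J$ is $G(X_j,i)$, and the digit of level $J+1$ is $H(i)$. Start with $I_0(i)=[0,1)$. For $j=1,\dots,J+1$, cut $I_{j-1}(i)$ into equal half-open cells, one for each possible digit of level $j$. Let $C_j(i)$ be the cell selected by the actual digit, and let $I_j(i)$ be its middle half. The threshold $\theta_i$ is the midpoint of $I_{J+1}(i)$. Put
\[
\eta=2^{-(b+1)J-\ell-10}.
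\]
The cell $C_{J+1}(i)$ has length $8\eta$, so every point outside it is at distance at least $2\eta$ from $\theta_i$.

\begin{proof}[Proof of Lemma \ref{lem:threshold}]
Fix a comparison program. Every node is called \emph{$0$-live}. For $j\ge1$, a node $v\in V_i$ is \emph{$j$-live} if $q(v)\in C_j(i)$. The cells are nested, so a $j$-live node is $(j-1)$-live. We must show that, with probability at least $0.95$, the run contains no $(J+1)$-live node.

If $v\in V_i$ is not $j$-live, then $q(v)$ lies to one side of $C_j(i)$, which contains $\theta_i$. So the digits of levels at most $j$ force the edge by which the run would leave $v$. A \emph{$j$-path} is a directed path to the last layer that takes this forced edge at every node that is not $j$-live. It may take either edge at a $j$-live node. Every suffix of the run is a $j$-path for every $j$.

\medskip\noindent\textbf{A few digits nearly determine a seed:} Call $G$ \emph{spread} if, for all distinct $i_1,\dots,i_r$ and all digits $g_1,\dots,g_r$, fewer than $m$ strings $X$ satisfy $G(X,i_1)=g_1,\dots,G(X,i_r)=g_r$. By a union bound over the steps, the digits, and $m$ distinct strings, $G$ fails to be spread with probability at most
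\[
T^r\cdot2^{rb}\cdot2^{\sigma m}\cdot2\cdot2^{-rbm}=2^{1+r\ell-\sigma(\ell+1)}\le2^{1-\sigma}<0.01 .
\]
From now on, fix a spread $G$.

\medskip\noindent\textbf{A fixed node rarely predicts a level:} Let $1\le j\le J$, and fix $X_1,\dots,X_{j-1}$. A \emph{window} of a node $v$ is the list of the first $2D$ nodes that are $(j-1)$-live on some $(j-1)$-path starting at $v$. If the path has fewer such nodes, we list all of them. Let $N_j(v)$ be the union of the windows of $v$. These paths branch only at $(j-1)$-live nodes. Hence $v$ has at most $4^D$ windows, and $|N_j(v)|\le4^D$. The windows do not depend on $X_j$.

Call $v$ \emph{lucky at level $j$} if one of its windows contains at least $r$ nodes that are $j$-live. For each node, at most one value of the level-$j$ digit of its layer makes it $j$-live. The nodes of a window lie in distinct layers. Since $G$ is spread, any given $r$ of them are all $j$-live with probability less than $m2^{-\sigma}$. A window has at most $4^D$ subsets, so
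\begin{equation}\label{eq:lucky}
\Pr_{X_j}[v\text{ is lucky at level }j]\le4^D\cdot4^D\cdot m2^{-\sigma}\le2^{-5\kappa D}.
\end{equation}
Write $\Lambda=2^{5\kappa D}$, and note that $\Lambda^\gamma=K$.

\medskip\noindent\textbf{The weights:} Set $\mu_0(v)=1/(TW)$ for every node. For $1\le j\le J$, set
\begin{equation}\label{eq:weights}
\mu_j(u)=\frac1{3\cdot4^D}\Biggl(\one[u\in N_j(v_1)]+\sum_{v:\,u\in N_j(v)}\mu_{j-1}(v)\bigl(1+\Lambda\cdot\one[v\text{ is lucky at level }j]\bigr)\Biggr).
\end{equation}
The function $\mu_j$ depends only on $X_1,\dots,X_j$. By induction it is positive on $j$-live nodes, because such a node $u$ lies in $N_j(u)$. Let $M_j=\sum_u\mu_j(u)$. By \eqref{eq:lucky} and the bound on $|N_j(v)|$,
\[
\E[M_j\mid X_1,\dots,X_{j-1}]\le\frac{1+2M_{j-1}}3 .
\]
Since $M_0\le1$, we get $\E M_J\le1$. Thus $M_J\le50$ with probability at least $0.98$.

\medskip\noindent\textbf{The potential decreases at every level:} Fix the entire seed, and hence the run. Define
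\[
Z_j=\sum_{\substack{u\text{ on the run}\\ u\text{ is $j$-live}}}\mu_j(u)^{-\gamma}.
\]
We claim that for $1\le j\le J$,
\begin{equation}\label{eq:drop}
Z_j\le\frac2K Z_{j-1}+2D .
\end{equation}
List the $(j-1)$-live nodes of the run in order. Cut the list into blocks of $D$ nodes, where the last block may be shorter. We bound the contribution of each block to $Z_j$, using $(3\cdot4^D)^\gamma\le2$.

Every node $u$ of the first block lies in $N_j(v_1)$, so \eqref{eq:weights} gives $\mu_j(u)^{-\gamma}\le2$. This block contributes at most $2D$.

Now consider a later block $\mathcal B$. Let $Y$ be the contribution of the preceding block to $Z_{j-1}$. That block has exactly $D$ nodes, so it contains a node $v$ with $\mu_{j-1}(v)^{-\gamma}\le Y/D$. The suffix of the run starting at $v$ gives a window of $v$ that contains all of $\mathcal B$. There are two cases.
\begin{itemize}
\item Fewer than $r$ nodes of $\mathcal B$ are $j$-live. By \eqref{eq:weights}, each of them has $\mu_j(u)^{-\gamma}\le2Y/D$. Together they contribute at most $2rY/D=2Y/K$.
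\item At least $r$ nodes of $\mathcal B$ are $j$-live. Then $v$ is lucky at level $j$, so each of them has $\mu_j(u)^{-\gamma}\le2\Lambda^{-\gamma}Y/D$. There are at most $D$ of them, so again they contribute at most $2Y/K$.
\end{itemize}
Summing over the blocks proves \eqref{eq:drop}.

By the choice of $J$ we have $Z_0=T(TW)^\gamma\le(K/2)^J$. Since $K\ge4$, iterating \eqref{eq:drop} gives $Z_J\le1+4D\le5D$. If $M_J\le50$, then every term of $Z_J$ is at least $50^{-\gamma}\ge1/2$. In that case the run has at most $10D$ nodes that are $J$-live, whatever $H$ is.

\medskip\noindent\textbf{The last level:} Fix $X_1,\dots,X_J$ with $M_J\le50$. Follow the run, and reveal $H(i)$ only when $v_i$ is $J$-live. At the other nodes the edge is forced. We reveal at most $10D$ values, so each is uniform given the earlier ones. Hence each $J$-live node that we meet is $(J+1)$-live with probability at most $2^{-\ell-7}$. The run has $T$ nodes, so it contains a $(J+1)$-live node with probability at most $1/128$. The total failure probability is at most $0.01+0.02+1/128<0.05$.

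\medskip\noindent\textbf{Seed length and precision:} Since $\sigma\gamma=\kappa+1$, the seed has length
\[
J\sigma+O_\kappa(r\ell)\le\frac{\kappa+1}{\kappa-1}\log W+O_\kappa(r\ell).
\]
Also, $\log(1/\eta)=O_\kappa(\ell+(\log W)/r)$. Choose $\kappa$ so that $2/(\kappa-1)\le\varepsilon/2$. Then take
\[
r=\lceil\log(\ell+3)\rceil+\lceil\varepsilon'(\log W)/\ell\rceil ,
\]
where $\varepsilon'>0$ is small enough in terms of $\kappa$ and $\varepsilon$. The seed length is at most $(1+\varepsilon)\log W+O_\varepsilon(\ell\log\ell)$, and $\log(1/\eta)=O_\varepsilon(\ell)$. Computing $\theta_i$ takes $J$ evaluations of $G$, one evaluation of $H$, and arithmetic on numbers of $O_\varepsilon(\ell)$ bits.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:graph}]
Consider a process of width $W$ that computes a dense $F$. Draw thresholds from Lemma \ref{lem:threshold}, and suppose that the error satisfies $\zeta\le\eta/(400T^3)$. We show that the thresholds are $\eta$-safe with probability at least $0.9$.

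Draw the coins of all $T$ steps of the process, independently of the thresholds. Once these coins are fixed, the steps are deterministic, and the states with their labels $q(v)$ form a comparison program. With probability at least $0.95$, its run satisfies $|q(v_i)-\theta_i|\ge2\eta$ for all $i$.

Let $\bar v_i$ be the state reached on $z^*_{<i}$ with the same coins. The string $z^*$ does not depend on these coins. So Lemma \ref{lem:close} shows that, with probability at least $1-2T^3\zeta/\eta\ge0.995$, we have $|q(\bar v_i)-q^*(z^*_{<i})|<\eta$ for all $i$.

Suppose that both events hold, and that $v_i=\bar v_i$, which is true for $i=1$. Then $q^*(z^*_{<i})$ is on the same side of $\theta_i$ as $q(v_i)$, at distance more than $\eta$. Hence the run reads $z_i^*$, and $v_{i+1}=\bar v_{i+1}$. By induction the thresholds are $\eta$-safe.

By Lemma \ref{lem:safe}, at least $9/10$ of the seeds are therefore good for Algorithm \ref{alg:greedy}. The algorithm performs $T^{O_\varepsilon(1)}$ steps of the process, and this exponent does not depend on $W$.

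For Theorem \ref{thm:main}, take $\varepsilon=1$, use the process of Lemma \ref{lem:reduce}, and feed the printed bits to the solver. For Theorem \ref{thm:graph}, let the state be the current vertex, and let $z_i$ select an outgoing edge. The walk stops on reaching $t$ or after $k$ steps, and it accepts if it is at $t$. This process has width $n$, length $O(k)$, and error zero.
\end{proof}

\subsection{Why we cannot use fewer influential bits}

The idea is to remove the solutions that the algorithm is likely to inspect. Removing them changes what the algorithm inspects, so we choose the instance using a fixed point.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $N=n/2$. Take a complete binary tree with root $s$ and leaves $[N]$, together with a vertex $t$ that has two self-loops. For a set $E\subseteq[N]$, send both edges of a leaf to $t$ if the leaf is in $E$, and to $s$ otherwise. One descent of the tree and the following edge take $\log n$ steps. So if $|E|\ge N/2$, a walk of length $10\log^2n$ reaches $t$ with probability at least $1-n^{-10}$.

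A path from $s$ to $t$ identifies an element of $E$, namely the leaf from which it first enters $t$. A graph query can be answered with one membership query to $E$. We may thus regard the algorithm $B$ as outputting a leaf, which it queries before halting. It makes at most $Q'=Q+1$ membership queries. Suppose that for every $E$ with $|E|\ge N/2$, some string $\alpha\in\{0,1\}^a$ is good. We show that
\begin{equation}\label{eq:lower}
80(a+3)2^aQ'^2>n,
\end{equation}
which implies the theorem. Suppose otherwise, and put $g=a+3$ and $\lambda=1/(10gQ')$.

\medskip\noindent\textbf{The distribution:} For $\xi\in[0,1]^N$, let $E$ omit each leaf $y$ independently with probability $\xi_y$. Let $h_y(\xi)$ be the sum, over all $\alpha$, of the probability that $B$ with string $\alpha$ queries $y$. This is a polynomial in $\xi$, and $\sum_yh_y(\xi)\le2^aQ'$. By Brouwer's fixed point theorem, there is a $\xi$ with
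\[
\xi_y=\min\{1,h_y(\xi)/\lambda\}\qquad\text{for all }y .
\]
Draw $E$ using this $\xi$. The expected number of omitted leaves is at most $2^aQ'/\lambda\le N/4$. Hence $|E|\ge N/2$ with probability at least $1/2$. Let $U=\{y:\xi_y<1\}$. Then $E\subseteq U$, and $h_y(\xi)<\lambda$ for every $y\in U$.

\medskip\noindent\textbf{A fixed string is rarely good:} Fix $\alpha$, and run $B$ a total of $g$ times on the same $E$, with independent coins. If all the runs output the same element of $E$, then each run after the first queries an element of $U$ that an earlier run queried.

Condition on the earlier runs, and let $U'$ be the set of elements of $U$ that they queried. This conditioning does not change the distribution of $E$ outside $U'$. So until the new run first queries $U'$, it is distributed as a run on a fresh sample of $E$. It therefore queries $U'$ with probability at most $|U'|\lambda\le1/10$. It follows that
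\[
(2/3)^g\Pr_E[\alpha\text{ is good}]\le10^{-(g-1)},
\]
and so $\Pr_E[\alpha\text{ is good}]\le10\cdot(0.15)^{a+3}\le2^{-a}/4$. By a union bound, with probability at least $1/4$ we have $|E|\ge N/2$ and no string is good. This contradiction proves \eqref{eq:lower}.
\end{proof}

\section{Log-Space Algorithms with Randomized Verifiers}\label{sec:rv}

\subsection{High Level Proof Idea for Theorem \ref{thm:rv}}

Here we return to a single threshold. With a deterministic verifier, $q^*(u)$ is determined by the state after $u$. It takes only polynomially many values, and a random threshold is far from all of them. With a randomized verifier, $q^*(u)$ can take exponentially many values.

We show that these values are nevertheless clustered, so that most thresholds still avoid them. Each prefix $u$ defines a Boolean function of the suffix, and the state after $u$ is a short randomized sketch of that function. If the means of these functions filled an interval, then the functions would split into many separated clusters, these clusters would split again, and so on. Each split costs $\Omega(\log n)$ bits of information in the sketch. Since the sketch has $O(\log n)$ bits, only a constant number of splits can be nested.

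\subsection{Algorithm and Analysis}

Let $\cF$ be a family of Boolean functions on a finite set, and let $\E f$ denote the mean of $f$ under the uniform distribution. A \emph{$(W,\zeta)$-sketch} for $\cF$ assigns to each $f\in\cF$ a random message $\omega_f$ from a common set of size at most $W$. It comes with a randomized decoder which, for all $f$ and $z$, outputs $f(z)$ on input $(\omega_f,z)$ with probability at least $1-\zeta$.

\begin{lemma}[Gap lemma]\label{lem:gap}
For every integer $c\ge1$ there is an integer $C$ such that the following holds. Let $0<\tau\le\zeta\le2^{-20}$, and suppose that $\cF$ has a $(\zeta^{-c},\zeta)$-sketch. Then the set of real numbers within $\tau^C$ of $\{\E f:f\in\cF\}$ has Lebesgue measure at most $\tau$.
\end{lemma}

\begin{proof}
The distance between two functions is the fraction of inputs on which they differ. It bounds the difference of their means. Balls are closed.

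\medskip\noindent\textbf{Small covers:} Let $0<\delta\le\zeta$. We claim that every subfamily of $\cF$ is covered by at most $\delta^{-6c}$ balls of radius $\delta$ with centers in that subfamily.

Decoding $j$ independent messages and taking the majority has error at most $2^j\zeta^{j/2}\le\zeta^{j/4}$. Take the least $j$ with $\zeta^{j/4}\le\delta/2$. Then $\zeta^{-j}\le16\zeta^{-1}\delta^{-4}\le\delta^{-6}$. For each $f$, fix a tuple of $j$ messages on which the majority decoder has error at most $\delta/2$ for a uniform $z$. Two functions with the same tuple are within distance $\delta$. There are at most $\zeta^{-cj}\le\delta^{-6c}$ tuples, and we choose one center for each tuple that occurs in the subfamily.

\medskip\noindent\textbf{Separated clusters cost information:} For a nonempty $\cG\subseteq\cF$, let $\capa(\cG)$ be the maximum of the mutual information $I(f;\omega_f)$ over distributions of $f$ on $\cG$. Put $\beta=\frac14\log(1/\zeta)$ and $m=\lfloor1/(8\zeta)\rfloor$. Then $0\le\capa(\cG)\le4c\beta$.

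Suppose that $g_1,\dots,g_m$ have pairwise distances greater than $\delta/\zeta$. Let $\cG_i\subseteq\cF$ be a nonempty subset of the ball of radius $\delta$ around $g_i$. We claim that
\begin{equation}\label{eq:cap}
\capa(\cG_1\cup\dots\cup\cG_m)\ge\min_i\capa(\cG_i)+\beta .
\end{equation}
Choose $i$ uniformly, choose $f$ from a distribution attaining $\capa(\cG_i)$, and let $\omega=\omega_f$. Given $f$, the message is independent of $i$. Hence $I(f;\omega)=I(i;\omega)+I(f;\omega\mid i)$, and it suffices to prove that $I(i;\omega)\ge\beta$.

Let $P_i$ be the distribution of $\omega$ given $i$. For $i\ne i'$, consider the test that picks a uniform $z$ with $g_i(z)\ne g_{i'}(z)$, and accepts if the decoder outputs $g_i(z)$. A function in $\cG_i$ differs from $g_i$ at this $z$ with probability at most $\zeta$, and likewise for $i'$. So the test accepts with probability at least $1-2\zeta$ under $P_i$, and at most $2\zeta$ under $P_{i'}$. Therefore
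\[
\sum_\omega\min\{P_i(\omega),P_{i'}(\omega)\}\le4\zeta .
\]
The maximum likelihood guess for $i$ is thus wrong with probability at most $4m\zeta\le1/2$. Fano's inequality gives $I(i;\omega)\ge\frac12\log m-1\ge\beta$, which proves \eqref{eq:cap}.

\medskip\noindent\textbf{Induction on the information:} Let $C_d=3(20c)^d$. We prove that the conclusion holds with exponent $C_d$, for all $\tau\le\zeta$ and every nonempty $\cG\subseteq\cF$ with $\capa(\cG)<d\beta$. There is no such $\cG$ when $d=0$, and the case $d=4c+1$ gives the lemma.

Let $d\ge1$, and put $\delta=\tau^3$. For $g\in\cG$, let $\cG_g$ be the set of members of $\cG$ within distance $\delta$ of $g$. Call $g$ \emph{heavy} if $\capa(\cG_g)\ge(d-1)\beta$, and \emph{light} otherwise.

By \eqref{eq:cap}, a maximal set of heavy functions with pairwise distances greater than $\delta/\zeta$ has fewer than $m$ elements. So the means of the heavy functions lie within $\delta/\zeta$ of fewer than $m$ points. Since $\tau^{C_d}\le\delta/\zeta$, their $\tau^{C_d}$-neighborhood has measure at most
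\[
4m\delta/\zeta\le\delta/(2\zeta^2)\le\tau/2 .
\]
The light functions are covered by at most $\tau^{-18c}$ sets $\cG_g$ with $g$ light. Apply the induction hypothesis to each of these sets, with $\tau^{20c}$ in place of $\tau$. Since $(\tau^{20c})^{C_{d-1}}=\tau^{C_d}$, the light functions contribute measure at most $\tau^{-18c}\tau^{20c}\le\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
We may assume that $n\ge2^{20}$. Lemma \ref{lem:reduce} gives a process of polynomial length $T\ge n$ and width at most $n^c$, for a constant $c$. It computes a dense $F$ with error $\zeta=1/n$.

Fix a step $i$. For each $u\in\{0,1\}^{i-1}$, define a function of the remaining bits by
\[
f_u(1w)=F(u1w),\qquad f_u(0w)=1-F(u0w).
\]
Then $\E f_u=1/2+q^*(u)/(2T^2)$. These functions have an $(n^c,1/n)$-sketch. For each function, choose a prefix $u$ that defines it, and let the message be the state after $u$. The decoder continues the process, and flips the answer if the first bit is $0$.

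Apply Lemma \ref{lem:gap} with $\tau=T^{-4}$, and put $\eta=\tau^C$. Rescale by $2T^2$ and take a union over the $T$ steps. We find that the real numbers within $2\eta$ of some value $q^*(u)$ form a set of measure at most $2T^3\tau=2/T$.

Choose $\theta$ uniformly from $\{0,\eta,2\eta,\dots,1-\eta\}$, and set $\theta_i=\theta$ for all $i$. This takes $4C\log T=O(\log n)$ bits. If $\theta$ is within $\eta$ of some $q^*(u)$, then all of $[\theta,\theta+\eta)$ lies in the set above. So the thresholds are $\eta$-safe with probability at least $1-2/T$.

Safety depends only on $F$, so we may now replace the process by a more accurate one. Run a constant number of independent copies side by side, and take the majority of their final states. This reduces the error to $\eta/(400T^3)=n^{-O(1)}$ and keeps the space logarithmic. By Lemma \ref{lem:safe}, every safe $\theta$ is good for Algorithm \ref{alg:greedy} on the new process. We feed the printed bits to the solver.
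\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
We use the acceptance-probability approximation theorem of \cite[Section 1]{OAI}, in the following special case. For every randomized polynomial-time log-space machine, a deterministic log-space algorithm approximates its acceptance probability to within $1/8$ on every input.

Apply this to the machine that, on input $(x,\theta,i)$, runs Algorithm \ref{alg:greedy} as in the preceding proof and accepts if $z_i=1$. Rounding the approximations defines a string $\hat z(\theta)$ whose bits are computable in deterministic log-space. If $\theta$ is safe, then $\hat z(\theta)$ is its canonical string, so $F(\hat z(\theta))=1$.

Apply the theorem again to the machine that, on input $(x,\theta)$, runs the process on $\hat z(\theta)$. Its acceptance probability is within $1/n$ of $F(\hat z(\theta))$. We can thus compute this bit deterministically for every $\theta$. Find the first $\theta$ with $F(\hat z(\theta))=1$, and run the solver with coins $\hat z(\theta)$.
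\end{proof}

\section{Discussion}

Theorem \ref{thm:main} and \cite{GL} together give reproducibility in polynomial time and space $O(S)$, except when $S$ lies strictly between the orders $\log T$ and $\log T\log\log T$. The loss comes from the requirement $r\ge\log(\ell+3)$, which costs about $\log\log T$ bits at each of about $\log T$ levels.

\begin{prob}
Does every problem in search-RTISP$(T,S)$ have reproducible solutions in time $\poly(T)$ and space $O(S)$, for all $S\ge\log T$?
\end{prob}

In Lemma \ref{lem:gap}, the exponent $C$ depends on the ratio between the length of the sketch and $\log(1/\zeta)$. For a log-space verifier of constant error this ratio is unbounded. Running $O(\log n)$ copies of the verifier and applying Theorem \ref{thm:main} gives only space $O(\log^2n)$.

\begin{prob}
Does Theorem \ref{thm:rv} hold for verifiers of error $1/3$?
\end{prob}

Finally, our definition of the canonical string requires the verifier to have a correct answer on every candidate solution.

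\begin{prob}
Is there a reproducible log-space algorithm when the one-way verifier solves only a promise problem, as in the polynomial-time setting of \cite{Gol11}?
\end{prob}

\end{document}
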